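\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\bA{\mathbf A}
\newcommand\bQ{\mathbf Q}
\newcommand\Bs{\mathscr B}
\newcommand\Cs{\mathscr C}
\newcommand\Ds{\mathscr D}
\newcommand\Fs{\mathscr F}
\newcommand\Gs{\mathscr G}
\newcommand\Ns{\mathscr N}
\newcommand\Os{\mathscr O}
\newcommand\Rs{\mathscr R}
\newcommand\Vs{\mathscr V}
\newcommand\Ys{\mathscr Y}
\newcommand\ii{\mathfrak i}
\newcommand\CMI{\mathrm{CMI}}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\full{\mathrm{full}}
\newcommand\nd{\mathrm{nd}}
\newcommand\Id{\mathrm{Id}}
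\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[The Gauss map assignment as a fibre bundle]{The Gauss map assignment for minimal surfaces as a fibre bundle, and generic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an open Riemann surface and $n\ge3$. The map sending a full conformal minimal immersion $M\to\R^n$ to its Gauss map and its flux is known to be an open Serre fibration. We prove that it is always a Hurewicz fibration, and that it is a locally trivial fibre bundle if and only if $M$ has finite topological type. In that case we identify the bundle; its fibre is $\Z^{b_1(M)}\times S^1\times\ell^2$. The same holds for the Gauss map alone on the larger space of immersions whose image lies in no affine hyperplane. We also find all points at which the unrestricted Gauss map and flux assignments are open, and we show that a generic holomorphic map from $M$ to the hyperquadric is the Gauss map of a complete minimal surface with prescribed flux. This answers questions of Alarc\'on and L\'opez and of Alarc\'on and L\'arusson.

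\smallskip
\noindent{\bf Keywords.} Minimal surface, Gauss map, flux, fibre bundle, Baire category.

\noindent{\bf Mathematics Subject Classification (2020).} 53A10, 32E30, 55R05, 57N20, 54E52.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Fix an integer $n\ge3$, a connected open Riemann surface $M$, a point $p_0\in M$, and a holomorphic $1$-form $\theta$ on $M$ without zeros \cite{GN}. We write $\Cs$, $\Os$, and $\CMI$ for spaces of continuous maps, holomorphic maps, and conformal minimal immersions, always with the compact-open topology. Put $z\cdot w=\sum z_jw_j$, $\ii=\sqrt{-1}$, $\C_*=\C\setminus\{0\}$, and
\[
\bA=\{z\in\C^n\setminus\{0\}: z\cdot z=0\},\qquad \bQ=\pi(\bA)\subset\mathbb{CP}^{n-1},
\]
where $\pi$ is the canonical projection. Composition with $\pi$ defines a map $\pi_*:\Os(M,\bA)\to\Os(M,\bQ)$. For $u\in\CMI(M,\R^n)$ let $\Ds(u)=2\partial u/\theta$. By the Weierstrass representation, $u\mapsto(u(p_0),\Ds(u))$ is a homeomorphism
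\begin{equation}\label{eq:W}
\CMI(M,\R^n)\cong\R^n\times\{f\in\Os(M,\bA):\Re(f\theta)\text{ is exact}\}.
\end{equation}
The {\em Gauss map} and the {\em flux} of $u$ are given by
\[
\Gs(u)=\pi_*(\Ds(u)),\qquad \Flux(u)(C)=-\ii\int_C\Ds(u)\theta,\quad C\in H_1(M,\Z).
\]
The flux lies in $H^1(M,\R^n)={\rm Hom}(H_1(M,\Z),\R^n)$, which carries the topology of pointwise convergence.

A holomorphic map to $\bA$ or $\bQ$ is {\em full} if its image satisfies no equation $a\cdot z=0$ with $a\in\C^n\setminus\{0\}$. It is {\em nondegenerate} if its image satisfies no such equation with $a\in\R^n\setminus\{0\}$. An immersion is called full or nondegenerate when its Gauss map is. Thus $u$ is nondegenerate precisely when $u(M)$ lies in no affine hyperplane. Both conditions are open, and we indicate them by the subscripts $\full$ and $\nd$. They agree for $n=3$ but not for $n\ge4$; for instance, a nonflat complex curve in $\C^2=\R^4$ is nondegenerate and not full.

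\subsection{The Gauss map assignment}
We study the maps
\begin{align}
(\Gs,\Flux)&:\CMI_\full(M,\R^n)\to\Os_\full(M,\bQ)\times H^1(M,\R^n),\label{eq:GF}\\
\Gs&:\CMI_\nd(M,\R^n)\to\Os_\nd(M,\bQ).\label{eq:G}
\end{align}
Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL19} proved that both are surjective. Alarc\'on and L\'arusson showed that \eqref{eq:GF} is a Serre fibration and computed the weak homotopy type of the fibres of the Gauss map assignment \cite[Theorems 1.1 and 1.7]{ALa}. Alarc\'on and L\'opez then proved that \eqref{eq:GF} is open, hence a quotient map \cite[Theorem 1.1]{AL}. To our knowledge these are the strongest results available. Our main theorem strengthens them. Recall that a {\em Hurewicz fibration} has the homotopy lifting property for all topological spaces.

\begin{theorem}\label{th:main}
Let $M$ be an open Riemann surface and $n\ge3$.
\begin{enumerate}[\rm(a)]
\item The maps \eqref{eq:GF} and \eqref{eq:G} are open surjective Hurewicz fibrations.
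\item If $M$ has finite topological type, with first Betti number $b$, then they are locally trivial fibre bundles with fibre $\Z^b\times S^1\times\ell^2$. More precisely, $\pi_*$ is then a principal $\Os(M,\C_*)$-bundle, and there are homeomorphisms
\begin{align*}
\CMI_\full(M,\R^n)&\cong\Os_\full(M,\bA)\times H^1(M,\R^n),\\
\CMI_\nd(M,\R^n)&\cong\Os_\nd(M,\bA)
\end{align*}
which transform \eqref{eq:GF} into $\pi_*\times\Id$ and \eqref{eq:G} into $\pi_*$.
\item If $M$ has infinite topological type, then neither map has a continuous section over any nonempty open set. In particular, neither is a fibre bundle.
\end{enumerate}
\end{theorem}

So, in finite topology, the period conditions can be removed altogether by a homeomorphism which preserves the Gauss map:
\[
\xymatrix{
\CMI_\full(M,\R^n)\ar[rr]^-{\cong}\ar[drr]_-{(\Gs,\Flux)}&&\Os_\full(M,\bA)\times H^1(M,\R^n)\ar[d]^{\pi_*\times\Id}\\
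&&\Os_\full(M,\bQ)\times H^1(M,\R^n).}
\]

It is asked in \cite[\S1.1]{AL} whether $(\Gs,\Flux)$, $\Gs$, and $\Flux$ are open on the whole space $\CMI(M,\R^n)$, and in \cite[\S1]{ALa} whether $\Gs$ is a fibration there. The next result answers these questions and shows that the domains in Theorem \ref{th:main} cannot be enlarged. A map is {\em open at} $x$ if it takes neighborhoods of $x$ to neighborhoods of the image of $x$.

\begin{theorem}\label{th:open}
Consider $\Gs$ and $\Flux$ as maps from $\CMI(M,\R^n)$ to $\Os(M,\bQ)$ and $H^1(M,\R^n)$, respectively. If $M$ is simply connected, then $\Gs$ is a fibre bundle. Otherwise the following hold for every $u\in\CMI(M,\R^n)$.
\begin{enumerate}[\rm(a)]
\item $(\Gs,\Flux)$ is open at $u$ if and only if $u$ is full. This remains true if the target is replaced by the image of $(\Gs,\Flux)$.
\item $\Gs$ is open at $u$ if and only if $u$ is nondegenerate. If $u$ is degenerate, then some path starting at $\Gs(u)$ has no lift starting at $u$. Hence $\Gs$ is not a Serre fibration.
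\item $\Flux$ is open at $u$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{th:main} has three steps. We first show that continuous lifts of Gauss maps to $\bA$ can be made holomorphic in a continuous way. Next we solve the period problem by a multiplier $e^R$ depending continuously on all the data (Proposition \ref{pr:R}). Multipliers were introduced for this purpose in \cite{AFL19}, and \cite[Theorem 2.1]{ALa} provides them for families parametrized by a cube. We follow the same scheme of exhaustion and period domination, but over a parameter space which is not locally compact. These two steps give a fibration. The third step turns it into a product. We split off a factor $\R^\N$ on which the Gauss map and the periods are constant, and we use this factor to run a fibre-preserving version of Toru\'nczyk's argument \cite{T} that absolute retracts are factors of linear spaces.

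\subsection{Gauss maps of complete minimal surfaces}
The application of openness in \cite[Theorem 1.3]{AL} is that, for each $p\in M$, a generic $G\in\Os(M,\bQ)$ violates the Osserman curvature estimate at $p$. The Gauss map of a complete full surface violates it at every point. A generic minimal surface is complete \cite{AL2}, but it was left open in \cite[\S1.2]{AL} whether a generic $G$ is the Gauss map of a complete one. The answer is affirmative.

\begin{theorem}\label{th:complete}
For $F\in H^1(M,\R^n)$, let $\Rs_F$ be the set of those $G\in\Os_\full(M,\bQ)$ for which the complete immersions form a dense $G_\delta$ set in the nonempty space $(\Gs,\Flux)^{-1}(G,F)$. Then $\Rs_F$ is residual in $\Os(M,\bQ)$. If $M$ has finite topological type, then the intersection of the sets $\Rs_F$ over all $F\in H^1(M,\R^n)$ is residual as well.
\end{theorem}

The first assertion needs only the openness theorem of \cite{AL}, known approximation results, and a form of the Kuratowski--Ulam theorem. The second uses our solution of the period problem. We do not know whether the second assertion, or the two homeomorphisms in Theorem \ref{th:main}(b), persist in infinite topology.

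\subsection*{Organization of the paper}
Section \ref{sec:pi} deals with $\pi_*$ and Section \ref{sec:period} with the period problem. The proof of Theorem \ref{th:main} is completed in Section \ref{sec:main}. Theorems \ref{th:open} and \ref{th:complete} are proved in Sections \ref{sec:nonfull} and \ref{sec:complete}, and we close with a remark on homotopy types.

\section{Lifting properties of $\pi_*:\Os(M,\bA)\to\Os(M,\bQ)$}\label{sec:pi}

We write $\|\cdot\|_K$ for the maximum norm on $K$, and $\Os(M)$, $\Cs(K)$ for spaces of complex valued functions. A compact set $K\subset M$ is {\em Runge} if no component of $M\setminus K$ is relatively compact. The following known results will be used.
\begin{enumerate}[(F1)]
\item (Runge, Mergelyan, Bishop; see \cite[Chapter 1]{AFL21}.) If $K$ is Runge, every function in $\Cs(K)$ which is holomorphic in $\mathring K$ is a uniform limit of functions in $\Os(M)$.
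\item (Oka principle; see \cite[Theorem 5.4.4 and Example 5.6.2]{F}.) Let $Y$ be $\C_*$ or $\bQ$, let $T$ be a point or a circle, and let $K$ be Runge or empty. A continuous family of continuous maps $M\to Y$, parametrized by $T$ and holomorphic on a fixed neighborhood of $K$, is homotopic to a family of holomorphic maps approximating it as closely as desired on $T\times K$.
\item (Bartle, Graves, Michael; see \cite[Chapter II]{BP}.) A continuous linear surjection of Fr\'echet spaces has a continuous right inverse taking $0$ to $0$.
\item (Anderson, Kadec; see \cite[Chapter VI]{BP}.) All infinite-dimensional separable Fr\'echet spaces are homeomorphic.
\item The map $\pi_*$ is open and surjective \cite[Corollary 2.4]{AL}, and $\Os_\full(M,\bQ)$ is dense in $\Os(M,\bQ)$ \cite[\S1.1]{AL}. Consequently $\Os_\full(M,\bA)$ is dense in $\Os(M,\bA)$.
\item Every $u\in\CMI(M,\R^n)$ is a limit of complete full conformal minimal immersions with the same flux as $u$. (Combine \cite[Theorem 5.3]{AFL16} and \cite[Theorem 1.2]{AC}; see also \cite[Theorems 3.6.1 and 3.9.1]{AFL21}.)
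\end{enumerate}

A standard handle decomposition of $M$ gives an exhaustion $L_1\Subset L_2\Subset\cdots$ by connected smoothly bounded Runge compact domains, integers $0\le m_1\le m_2\le\cdots$, and a basis $C_1,C_2,\ldots$ of $H_1(M,\Z)$ with the following properties, where $L_0=\varnothing$ and $m_0=0$.
\begin{itemize}
\item The $C_i$ are piecewise smooth Jordan curves through $p_0$ which are otherwise disjoint.
\item The set $\Gamma_j=\{p_0\}\cup C_1\cup\dots\cup C_{m_j}\subset\mathring L_j$ is a deformation retract of $L_j$.
\item The sets $\Gamma_j$ and $L_{j-1}\cup\Gamma_j$ are Runge, and $C_i\not\subset L_{j-1}$ for $i>m_{j-1}$.
\end{itemize}
If $M$ has finite topological type, we take $L_1$ to be a deformation retract of $M$, so that $m_j=b$ for all $j\ge1$.

Let $\Ys$ be the space of all $f\in\Cs(M,\bA)$ such that $\pi\circ f$ is holomorphic.

\begin{lemma}\label{le:hol}
There is a continuous retraction $h:\Ys\to\Os(M,\bA)$ with $\pi\circ h(f)=\pi\circ f$ for all $f\in\Ys$.
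\end{lemma}

\begin{proof}
For $f\in\Ys$ let $\Psi(f)$ be the set of $\psi\in\Cs(M)$ such that $e^\psi f$ is holomorphic. By (F5), $f$ is the product of a map in $\Os(M,\bA)$ and a continuous function $M\to\C_*$. By (F2), this function is the product of a holomorphic one and an exponential. So $\Psi(f)$ is nonempty, and it is a coset of the closed subspace $\Os(M)\subset\Cs(M)$.

We claim that $\Psi:\Ys\to\Cs(M)/\Os(M)$ is continuous. Let $f_k\to f$. After multiplying all these maps by a fixed exponential, we may assume that $f$ is holomorphic. By (F5) there are holomorphic maps $a_kf_k\to f$ with $a_k\in\Cs(M,\C_*)$, and necessarily $a_k\to1$. Take $\psi_k\in\Psi(f_k)$, so that $e^{\psi_k}/a_k$ is holomorphic. Given $j$, the function $\psi_k-\Log a_k$ is defined and holomorphic near $L_j$ for large $k$. By (F1),
\[
\inf_{\phi\in\Os(M)}\|\psi_k-\phi\|_{L_j}\le\|\Log a_k\|_{L_j}\to0,
\]
which proves the claim. Let $\sigma:\Cs(M)/\Os(M)\to\Cs(M)$ be a right inverse of the quotient map as in (F3), and set $h(f)=e^{\sigma(\Psi(f))}f$.
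\end{proof}

\begin{proposition}\label{pr:pi}
The map $\pi_*$ is a Hurewicz fibration. If $M$ has finite topological type, it is a locally trivial principal bundle with group $\Os(M,\C_*)\cong\Z^b\times S^1\times\ell^2$. Otherwise it has no continuous section over any nonempty open set.
\end{proposition}

\begin{proof}
The bundle $\pi:\bA\to\bQ$ is a Hurewicz fibration and $M$ is locally compact. Hence a homotopy $Y\times[0,1]\to\Os(M,\bQ)$ with a given holomorphic initial lift can be lifted to $\Ys$. Composing with $h$ proves the first assertion.

Let $M$ have finite type and let $f_0\in\Os(M,\bA)$. The maps $G$ such that the line $G(p)$ is not Hermitian orthogonal to $f_0(p)$ for any $p\in L_1$ form a neighborhood $U$ of $\pi_*(f_0)$. Projecting $f_0(p)$ orthogonally to $G(p)$, we lift the evaluation map $U\times L_1\to\bQ$ to $\bA$. Since $M$ deformation retracts to $L_1$, the homotopy lifting property gives a lift of the evaluation map on $U\times M$. Composing with $h$ we get a continuous section $s$ of $\pi_*$ over $U$. Then $(G,a)\mapsto a\,s(G)$ is a homeomorphism $U\times\Os(M,\C_*)\to\pi_*^{-1}(U)$. The winding numbers along the curves $C_i$ define a continuous homomorphism $\Os(M,\C_*)\to\Z^b$, which is onto by (F2). Its kernel is homeomorphic to $\C_*\times\{\phi\in\Os(M):\phi(p_0)=0\}$, hence to $S^1\times\ell^2$ by (F4).

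Now let $M$ have infinite type, let $U\subset\Os(M,\bQ)$ be open, and let $G\in U$. Choose $j$ so that $U$ contains every map close enough to $G$ on $L_j$, and take $C=C_i$ with $i>m_{j+1}$. There is a continuous map $\kappa:M\to S^1$ which equals $1$ on $L_{j+1}$ and has degree one on $C$. Let $\tau:S^1\times S^1\to\bQ$ be constant on $S^1\times\{1\}$ and of degree one onto a smooth conic in $\bQ$, and set $\Upsilon(t,p)=\tau(t,\kappa(p))$. The pullback of the $\C_*$-bundle $\bA\to\bQ$ by $\Upsilon|_{S^1\times C}$ has Euler number $\pm2$.

Since $\bQ$ is simply connected, $G|_{L_{j+1}}$ is null-homotopic. So $\Upsilon$ is homotopic to a map which equals $G(p)$ for $(t,p)\in S^1\times L_{j+1}$. By (F2), it is then homotopic to a map $(t,p)\mapsto G_t(p)$, where $G_t$ is a loop in $U$. A section of $\pi_*$ over $U$ would lift this map to $\bA$, and the Euler number would vanish.
\end{proof}

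\section{A continuous solution of the period problem}\label{sec:period}

We treat \eqref{eq:GF} and \eqref{eq:G} together. Let $V$ be $\C^n$ or $\R^n$, regarded as a real Euclidean space, and let $\varpi:\C^n\to V$ be the identity or the real part, respectively. Thus $\langle\varpi(z),\xi\rangle=\Re(z\cdot\bar\xi)$ for $\xi\in V$. Set
\[
\Fs=\{f\in\Os(M,\bA):f\cdot\bar\xi\not\equiv0\text{ for all }\xi\in V\setminus\{0\}\}.
\]
This is $\Os_\full(M,\bA)$ in the first case and $\Os_\nd(M,\bA)$ in the second. Put $\Bs=\pi_*(\Fs)$ and $W=H^1(M,V)$, and note that $\Fs=\pi_*^{-1}(\Bs)$. The period map is
\[
P:\Fs\to W,\qquad P(f)(C)=\varpi\int_Cf\theta .
\]

\begin{proposition}\label{pr:R}
There is a continuous map $R:\Fs\times W\to\Os(M)$ such that
\[
P\big(e^{R(f,w)}f\big)=w\quad\text{and}\quad R(f,P(f))=0\qquad\text{for all }f\in\Fs,\ w\in W.
\]
\end{proposition}

We begin with the problem on an arc. Fast oscillation is the basic device of convex integration \cite{Gr}, which was applied to period problems in \cite{FL}. For families parametrized by a cube, compare \cite[\S2]{ALa}.

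\begin{lemma}\label{le:arc}
Let $\alpha\subset M$ be a smooth compact Jordan arc. There is a continuous map $\psi:\Fs\times V\to\Cs(\alpha)$ such that $\psi(f,\Delta)$ vanishes at the endpoints of $\alpha$, $\psi(f,0)=0$, and
\[
\varpi\int_\alpha\big(e^{\psi(f,\Delta)}-1\big)f\theta=\Delta .
\]
\end{lemma}

\begin{proof}
Split $\alpha$ into two arcs $\alpha_1,\alpha_2$, parametrize each by $[0,1]$, and write $f\theta=v_i(s)\,ds$ on $\alpha_i$. For $\xi\in V$ let $\beta=s(1-s)\overline{v_i\cdot\bar\xi}$. By the identity theorem,
\[
\Big\langle\varpi\int_0^1\beta v_i\,ds,\ \xi\Big\rangle=\int_0^1s(1-s)|v_i\cdot\bar\xi|^2ds>0\quad\text{if }\xi\ne0.
\]
So $\xi\mapsto\varpi\int\beta v_i\,ds$ is a real linear automorphism of $V$ depending continuously on $f$. Inverting it, we obtain continuous maps $\beta_i:\Fs\times V\to\Cs([0,1])$, real linear in the second variable, such that $\beta_i(f,\Delta)$ vanishes at $0$ and $1$ and $\varpi\int\beta_i(f,\Delta)v_i\,ds=\Delta$.

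The function $1+\beta_1$ may have zeros, so we replace it by an oscillating exponential. For $z\in\C_*$ and $t\in\R$ put
\[
\epsilon(z)=\frac{\sqrt{|z|}}{1+\sqrt{|z|}},\qquad \Phi(z,t)=\frac{z}{\epsilon(z)}e^{\ii t}+\Log\big(1+\epsilon(z)e^{-\ii t}\big),
\]
and let $\Phi(0,t)=0$. Then $\Phi$ is continuous on $\C\times\R$. Expanding in powers of $e^{\ii t}$ gives
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}e^{\Phi(z,t)}dt=1+z.
\end{equation}
For real $k\ge1$ define
\[
q(s,t)=\big(e^{\Phi(\beta_1(f,\Delta)(s),t)}-1\big)v_1(s),\qquad E(f,\Delta,k)=\Delta-\varpi\int_0^1q(s,ks)\,ds.
\]
Since $q$ is continuous and periodic in $t$, the integral tends as $k\to\infty$ to the integral of the $t$-average of $q$. This equals $\int\beta_1v_1\,ds$ by \eqref{eq:mean}. Moreover, $q$ depends continuously on $(f,\Delta)$ in the maximum norm. Hence $E(f',\Delta',k)\to0$ as $(f',\Delta',k)\to(f,\Delta,\infty)$.

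It follows that every point of $\Fs\times V$ has a neighborhood on which
\begin{equation}\label{eq:small}
\|\beta_2(f,E(f,\Delta,k))\|_{[0,1]}<1
\end{equation}
for all $k$ above some threshold. Combining these thresholds by a partition of unity gives a continuous function $k=k(f,\Delta)$ for which \eqref{eq:small} holds everywhere. Let $\psi(f,\Delta)$ be $\Phi(\beta_1(f,\Delta)(s),ks)$ on $\alpha_1$ and $\Log(1+\beta_2(f,E(f,\Delta,k)))$ on $\alpha_2$. The two arcs contribute $\Delta-E$ and $E$ to the integral. If $\Delta=0$, then $\beta_1=0$ and $E=0$, so $\psi=0$.
\end{proof}

Choose $g_1,g_2,\ldots\in\Os(M)$ with dense real span and $\|g_i\|_{L_i}\le2^{-i}$. Let $H$ be the real Hilbert space $\ell^2$, and put
\[
\hat c=\sum_ic_ig_i\in\Os(M),\qquad c\in H.
\]
The map $c\mapsto\hat c$ is continuous and real linear, and it has dense image.

Fix $j\ge1$ and write $\Gamma=\Gamma_j$, $m=m_j$. For $v\in\Cs(\Gamma,\C^n)$ let
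\[
P_\Gamma(v)=\Big(\varpi\int_{C_i}v\theta\Big)_{i=1,\dots,m}\in V^m.
\]
Let $\Vs$ be the set of those $v$ such that $v\cdot\bar\xi\not\equiv0$ on $C_i$ for all $i\le m$ and $\xi\in V\setminus\{0\}$. It is open in the Banach space $\Cs(\Gamma,\C^n)$, invariant under multiplication by functions without zeros, and contains $f|_\Gamma$ for all $f\in\Fs$. We have that
\begin{equation}\label{eq:dom}
\{P_\Gamma(\psi v):\psi\in E\}=V^m\quad\text{for $v\in\Vs$ and any dense real subspace $E\subset\Cs(\Gamma)$}.
\end{equation}
Indeed, if $(\xi_1,\dots,\xi_m)$ is orthogonal to the left hand side, then $\sum_i\Re\int_{C_i}\psi\,(v\cdot\bar\xi_i)\theta=0$ for all $\psi\in\Cs(\Gamma)$. This forces $v\cdot\bar\xi_i\equiv0$ on $C_i$, so $\xi_i=0$.

\begin{lemma}\label{le:local}
There are an open neighborhood $\Ns\subset\Vs\times V^m$ of the graph of $P_\Gamma|_\Vs$ and a smooth map $\nu:\Ns\to H$, vanishing on that graph, such that $P_\Gamma(e^{\hat c}v)=w$ for $c=\nu(v,w)$.
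\end{lemma}

\begin{proof}
For $v\in\Vs$, the operator $T_v:H\to V^m$, $T_vc=P_\Gamma(\hat cv)$, is onto by (F1) and \eqref{eq:dom}. Its right inverse $T_v^\dagger=T_v^*(T_vT_v^*)^{-1}$ depends smoothly on $v$. Put $\Sigma(v,\xi)=P_\Gamma(e^{\hat c}v)$ with $c=T_v^\dagger\xi$. Then $\Sigma(v,0)=P_\Gamma(v)$ and $\partial_\xi\Sigma(v,0)=\Id$.

Consider the open set of pairs $(v,\xi)$ such that $\|\partial_\xi\Sigma(v,\xi')-\Id\|<1$ whenever $|\xi'|\le|\xi|$. It contains $\Vs\times\{0\}$, and its slices over $\Vs$ are convex. On this set $(v,\xi)\mapsto(v,\Sigma(v,\xi))$ is therefore an injective local diffeomorphism. Let $\Ns$ be its image and $(v,\xi(v,w))$ its inverse, and set $\nu(v,w)=T_v^\dagger\xi(v,w)$.
\end{proof}

The group $H$ acts continuously on $\Fs\times W$ by
\begin{equation}\label{eq:action}
(f,w)+c=(e^{\hat c}f,w).
\end{equation}
Let $\Omega_j$ be the closed set of pairs $(f,w)$ with $P(f)(C_i)=w(C_i)$ for $i\le m_j$; in particular $\Omega_0=\Fs\times W$. We write $w_\Gamma=(w(C_i))_{i\le m}$.

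\begin{lemma}\label{le:step}
There is a continuous map $\rho_j:\Omega_{j-1}\to H$ such that
\begin{enumerate}[\rm(i)]
\item $x+\rho_j(x)\in\Omega_j$ and $\|\hat\rho_j(x)\|_{L_{j-1}}<2^{-j}$ for all $x\in\Omega_{j-1}$;
\item $\rho_j(f,w)=\nu(f|_\Gamma,w_\Gamma)$ on a neighborhood of $\Omega_j$ in $\Omega_{j-1}$. In particular, $\rho_j=0$ on $\Omega_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=L_{j-1}$ and $K=L\cup\Gamma$. For $m_{j-1}<i\le m$ choose a smooth arc $\alpha_i\subset C_i\setminus(L\cup\{p_0\})$. Given $x=(f,w)\in\Omega_{j-1}$, define $\psi(x)\in\Cs(K)$ on $\alpha_i$ by Lemma \ref{le:arc} with $\Delta=w(C_i)-P(f)(C_i)$, and let it be zero elsewhere. Then $\psi(x)$ depends continuously on $x$, vanishes identically if $x\in\Omega_j$, and satisfies $P_\Gamma(e^{\psi(x)}f)=w_\Gamma$.

The pairs $(x,\chi)\in\Omega_{j-1}\times\Cs(K)$ for which
\begin{equation}\label{eq:good}
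(e^\chi f|_\Gamma,w_\Gamma)\in\Ns\quad\text{and}\quad\|\chi\|_L+\|\hat\nu(e^\chi f|_\Gamma,w_\Gamma)\|_L<2^{-j}
\end{equation}
form an open set containing the graph of $\psi$. As these spaces are metrizable, there is a continuous function $\delta>0$ on $\Omega_{j-1}$ such that \eqref{eq:good} holds whenever $\|\chi-\psi(x)\|_K<\delta(x)$.

By (F1), for each $y\in\Omega_{j-1}$ there are $c_y\in H$ and an open neighborhood $U_y$ of $y$ with $\|\hat c_y-\psi(x)\|_K<\delta(x)$ for all $x\in U_y$. We take $c_y=0$ if $y\in\Omega_j$, and $U_y\cap\Omega_j=\varnothing$ if $y\notin\Omega_j$. Let $\{\lambda_y\}$ be a locally finite partition of unity with ${\rm supp}\,\lambda_y\subset U_y$, and put $c(x)=\sum_y\lambda_y(x)c_y$. Then $c$ vanishes near $\Omega_j$, and $\chi=\hat c(x)$ satisfies \eqref{eq:good} by convexity. The map
\[
\rho_j(x)=c(x)+\nu\big(e^{\hat c(x)}f|_\Gamma,w_\Gamma\big)
\]
has the required properties.
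\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:R}]
Given $x_0=(f,w)$, define $x_j=x_{j-1}+\rho_j(x_{j-1})\in\Omega_j$ and $R(x_0)=\sum_{j\ge1}\hat\rho_j(x_{j-1})$. By Lemma \ref{le:step}(i), the series converges uniformly on compact subsets of $M$, and uniformly with respect to $x_0$. So $R$ is continuous. The point $(e^{R(x_0)}f,w)=\lim x_j$ lies in every $\Omega_j$, that is, $P(e^{R(x_0)}f)=w$. If $w=P(f)$, then all terms of the series vanish.
\end{proof}

\section{Completion of the proof of Theorem \ref{th:main}}\label{sec:main}

By \eqref{eq:W} we have the identifications
\begin{equation}\label{eq:id}
\begin{aligned}
\CMI_\full(M,\R^n)&=\R^n\times P^{-1}\big(\ii H^1(M,\R^n)\big)&&\text{for }V=\C^n,\\
\CMI_\nd(M,\R^n)&=\R^n\times P^{-1}(0)&&\text{for }V=\R^n.
\end{aligned}
\end{equation}
Under them $\Gs=\pi_*$, and in the first case $\Flux=-\ii P$.

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(a)} and {\rm(c)}]
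Consider $\Pi=(\pi_*,P):\Fs\to\Bs\times W$. It is surjective by Proposition \ref{pr:R}. If $(G_k,w_k)\to\Pi(f)$, then (F5) gives $f_k\to f$ with $\pi_*(f_k)=G_k$. The maps $e^{R(f_k,w_k)}f_k$ lift $(G_k,w_k)$ and converge to $f$. Hence $\Pi$ is open.

Let $(G_{y,t},w_{y,t})$ be a homotopy in $\Bs\times W$, with $y$ in any topological space, and let $f_{y,0}$ be a continuous lift at $t=0$. Proposition \ref{pr:pi} extends it to a lift $f_{y,t}$ of $G_{y,t}$. Then $e^{R(f_{y,t},w_{y,t})}f_{y,t}$ lifts the given homotopy and equals $f_{y,0}$ at $t=0$. So $\Pi$ is a Hurewicz fibration.

These properties survive restriction over a subspace of the base and multiplication of the total space by $\R^n$. Thus (a) follows from \eqref{eq:id}. A local section of \eqref{eq:GF} or \eqref{eq:G} would give one of $\pi_*$, by fixing the flux and composing with $\Ds$. So (c) follows from Proposition \ref{pr:pi}.
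\end{proof}

For the rest of this section $M$ has finite topological type. We use the notation of Section \ref{sec:period} with $j=1$, so that $W=V^m$ and $P(f)=P_\Gamma(f|_\Gamma)$.

\begin{lemma}\label{le:stable}
For every separable real Banach space $S$ there is a homeomorphism $\Fs\times S\to\Fs$, $(f,s)\mapsto f'$, such that $\Pi(f')=\Pi(f)$.
\end{lemma}

\begin{proof}
Choose a divergent sequence of distinct points $p_1,p_2,\ldots\in M\setminus\Gamma$, and define
\[
\Lambda:\Fs\to\R^\N,\quad\Lambda(f)=(\log|f(p_k)|)_{k\ge1},\qquad\Fs_0=\Lambda^{-1}(0).
\]
Since $\R^\N\times S\cong\R^\N$ by (F4), it suffices to find a homeomorphism $\Fs_0\times\R^\N\to\Fs$ which preserves $\Pi$.

The evaluation map $\Os(M)\to\C^\N$ at the points $p_k$ is onto, by the classical interpolation theorem. By (F3) there is a continuous map $\sigma:\R^\N\to\Os(M)$ with $\sigma(\tau)(p_k)=\tau_k$ for all $k$. The kernel $E$ of the evaluation map contains a function without zeros on $\Gamma$, by the Weierstrass theorem. As $E$ is an ideal, (F1) shows that $E|_\Gamma$ is dense in $\Cs(\Gamma)$.

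We claim that there is a continuous map $X:\Vs\times\R^\N\to\Os(M)$ such that
\begin{equation}\label{eq:X}
X(v,\tau)(p_k)=\tau_k\ \ (k\ge1),\qquad P_\Gamma(X(v,\tau)v)=0,\qquad\|X(v,\tau)\|_\Gamma<1,
\end{equation}
and such that $X(v,\tau)|_\Gamma$ is locally Lipschitz in $v$, locally uniformly in $\tau$.

Fix $(v_0,\tau_0)$. By \eqref{eq:dom} there are $e_1,\dots,e_N\in E$ such that the vectors $P_\Gamma(e_iv_0)$ form a real basis of $V^m$. Given $e_0\in E$, for $(v,\tau)$ near $(v_0,\tau_0)$ there are unique real numbers $a_i(v,\tau)$ for which
\[
\sigma(\tau)+e_0+\sum_{i=1}^Na_i(v,\tau)e_i
\]
satisfies the second condition in \eqref{eq:X}. This function also satisfies the first condition, and it has the required regularity by Cramer's rule. It satisfies the third condition near $(v_0,\tau_0)$ if we choose $e_0$ so that $\|\sigma(\tau_0)+e_0\|_\Gamma$ is small enough. All three conditions are convex. So a locally Lipschitz partition of unity on the metric space $\Vs\times\R^\N$ glues these local solutions, which proves the claim.

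For $f\in\Fs$ and $\tau\in\R^\N$ consider the initial value problem
\[
\dot\psi=X(e^\psi f|_\Gamma,\tau)|_\Gamma,\qquad\psi(0)=0,
\]
in the Banach space $\Cs(\Gamma)$. The right hand side is defined for all $\psi$, bounded, and locally Lipschitz. Hence there is a unique solution for all $t\in\R$, and by Gronwall's inequality it depends continuously on $(f,\tau,t)$. Put
\[
\phi(t)=\int_0^tX(e^{\psi(s)}f|_\Gamma,\tau)\,ds\in\Os(M),\qquad\varphi^\tau_t(f)=e^{\phi(t)}f.
\]
Then $\phi(t)|_\Gamma=\psi(t)$. By uniqueness, $\varphi^\tau_t$ is a flow on $\Fs$, and it is jointly continuous in $(f,\tau,t)$. It preserves $\pi_*$. By \eqref{eq:X} it also preserves $P$, and $\Lambda(\varphi^\tau_t(f))=\Lambda(f)+t\tau$. Therefore $(f,\tau)\mapsto\varphi_1^\tau(f)$ is the required homeomorphism, with inverse $f\mapsto(\varphi_{-1}^{\Lambda(f)}(f),\Lambda(f))$.
\end{proof}

The idea of the next lemma, to describe convergent sequences in two ways by means of a retraction, comes from Toru\'nczyk \cite{T}. We need a version for group actions, and we give the proof in full. Let $S$ be the separable Banach space of sequences $t=(t_k)_{k\ge1}$ in $H$ with $2^k\|t_k\|\to0$, normed by $\sup_k2^k\|t_k\|$.

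\begin{lemma}\label{le:T}
Let $H$ act continuously on a metrizable space $\Omega$ by $(x,c)\mapsto x+c$, and let $Z\subset\Omega$ be closed. Let $\rho:\Omega\to H$ be a continuous map such that $r(x):=x+\rho(x)\in Z$ for all $x$. Assume that every point of $Z$ has a neighborhood $U$ in $Z$ and constants $A,\epsilon>0$ such that
\begin{equation}\label{eq:lip}
\|\rho(z+c)\|\le A\|c\|\quad\text{for }z\in U,\ \|c\|\le\epsilon.
\end{equation}
Then there is a homeomorphism $Z\times S\to\Omega\times S$ of the form $(z,t)\mapsto(z+t_1,s)$.
\end{lemma}

\begin{proof}
Combining the local constants $\min\{1,\epsilon,1/A\}$ by a partition of unity, we get a continuous function $\lambda:Z\to(0,1]$ such that
\begin{equation}\label{eq:lambda}
\|\rho(z+\lambda(z)c)\|\le\|c\|\quad\text{for }z\in Z,\ \|c\|\le1.
\end{equation}
Given $(z,t)\in Z\times S$, put
\[
y_k=z+t_k,\qquad s_k=\frac{t_{k+1}-t_k-\rho(y_k)}{\lambda(r(y_k))},\qquad\Theta(z,t)=(y_1,s).
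\]
Note that $r(z)=z$ by \eqref{eq:lip}, so $\lambda(r(y_k))\to\lambda(z)$. For large $k$ it follows from \eqref{eq:lip} that
\begin{equation}\label{eq:tail1}
\|s_k\|\le\frac2{\lambda(z)}\big(\|t_{k+1}\|+(1+A)\|t_k\|\big).
\end{equation}
Hence $s\in S$.

Conversely, given $(y_1,s)\in\Omega\times S$, define recursively
\[
d_k=\rho(y_k)+\lambda(r(y_k))s_k,\qquad y_{k+1}=y_k+d_k=r(y_k)+\lambda(r(y_k))s_k.
\]
If $k\ge2$ and $\|s_{k-1}\|\le1$, then \eqref{eq:lambda} gives
\begin{equation}\label{eq:tail2}
\|\rho(y_k)\|\le\|s_{k-1}\|,\qquad\|d_k\|\le\|s_{k-1}\|+\|s_k\|.
\end{equation}
Thus $d\in S$. Put $t_k=-\sum_{i\ge k}d_i$. Since $2^k\|t_k\|\le2\sup_{i\ge k}2^i\|d_i\|$, the map $d\mapsto t$ is a bounded operator on $S$. Let $z=y_1+(-t_1)$. Then $y_k=z+t_k$ for all $k$, and so $r(y_k)=z+(t_k+\rho(y_k))\to z$. As $Z$ is closed, $z\in Z$. Set $\Xi(y_1,s)=(z,t)$. In both constructions $d_k=t_{k+1}-t_k$ and $t_k\to0$, so $\Theta$ and $\Xi$ are inverse to each other.

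It remains to check continuity. A sequence $t^l$ in $S$ converges to $t\in S$ if and only if it converges coordinatewise and
\[
\lim_{k_0\to\infty}\ \limsup_{l\to\infty}\ \sup_{k\ge k_0}2^k\|t^l_k\|=0.
\]
Each $s_k$ is a continuous function of $(z,t)$, and each $d_k$ is a continuous function of $(y_1,s)$. If $(z^l,t^l)\to(z,t)$, then \eqref{eq:tail1} holds for $s^l$ and $t^l$, with the constants belonging to $z$, as soon as $k$ and $l$ both exceed a fixed number. Hence $s^l\to s$, and $\Theta$ is continuous. In the same way, \eqref{eq:tail2} shows that $d\in S$ depends continuously on $(y_1,s)$. Then so do $t$ and $z$, and $\Xi$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(b)}]
Let $\Omega=\Fs\times W$ with the action \eqref{eq:action}. Let $Z=\Omega_1$, which is the graph of $P$, and let $\rho=\rho_1$ be given by Lemma \ref{le:step}. Near $Z$ we have $\rho(f,w)=\nu(f|_\Gamma,w)$, where $\nu$ is smooth, hence locally Lipschitz, and vanishes on the graph. So, for $z=(f,P(f))$ near a given point of $Z$ and for small $c$,
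\[
\|\rho(z+c)\|=\|\nu(e^{\hat c}f|_\Gamma,P(f))-\nu(f|_\Gamma,P(f))\|\le A'\|e^{\hat c}f-f\|_\Gamma\le A\|c\|.
\]
Thus Lemma \ref{le:T} applies. Combining it with Lemma \ref{le:stable}, we get homeomorphisms
\[
\Fs\cong\Fs\times S\cong Z\times S\cong\Fs\times W\times S\cong\Fs\times W.
\]
Their composition has the form $f\mapsto(f',P(f))$ with $\pi_*(f')=\pi_*(f)$. Restricting it according to \eqref{eq:id}, we obtain
\begin{align*}
\CMI_\full(M,\R^n)&\cong\R^n\times\Os_\full(M,\bA)\times H^1(M,\R^n),\\
\CMI_\nd(M,\R^n)&\cong\R^n\times\Os_\nd(M,\bA),
\end{align*}
compatibly with \eqref{eq:GF} and \eqref{eq:G}. Lemma \ref{le:stable} with $S=\R^n$ removes the factor $\R^n$, and Proposition \ref{pr:pi} gives the remaining assertions.
\end{proof}

\section{On immersions which are not full}\label{sec:nonfull}

\begin{proof}[Proof of Theorem \ref{th:open}]
If $M$ is simply connected, then \eqref{eq:W} identifies $\CMI(M,\R^n)$ with $\R^n\times\Os(M,\bA)$, and Proposition \ref{pr:pi} applies. Assume from now on that it is not, and put $C=C_1$. The domains and targets of \eqref{eq:GF} and \eqref{eq:G} are open in the unrestricted spaces. So Theorem \ref{th:main}(a) gives the ``if'' parts of (a) and (b).

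For (c), let $U$ be an open neighborhood of $u$. By (F6) it contains a full immersion $u'$ with $\Flux(u')=\Flux(u)$. Since $(\Gs,\Flux)$ is open at $u'$, the set $\Flux(U)$ is a neighborhood of $\Flux(u)$.

Now assume that $f=\Ds(u)$ is not full. Choose $a\in\C^n\setminus\{0\}$ with $a\cdot f\equiv0$, and take $a$ real if $u$ is degenerate. The map $f$ does not take all its values in the line $\C a$. Indeed, otherwise $u$ would be flat, hence degenerate, and the real vector $a$ would lie in $\bA$. So some minor $a_if_j-a_jf_i$ is not identically zero, and there is a skew-symmetric matrix $B$ with $a\cdot Bf\not\equiv0$. By the identity theorem and (F1) there is $g\in\Os(M)$ with
\[
\int_Cg\,(a\cdot Bf)\,\theta=1.
\]
The maps $f^t=\exp(tgB)f$, $t\in[0,1]$, form a path in $\Os(M,\bA)$ starting at $f$.

Let $f_k$ be any sequence in $\Os(M,\bA)$ such that $k(f_k-f)\to gBf$. One example is $f_k=f^{1/k}$. By (F5) there is also such a sequence of full maps: take $f_k$ within $k^{-2}$ of $f^{1/k}$ on $L_k$. Suppose that $u_k\to u$ in $\CMI(M,\R^n)$ and $\Gs(u_k)=\pi_*(f_k)$ for large $k$. Then $\Ds(u_k)=h_kf_k$ with $h_k\to1$, and hence
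\begin{equation}\label{eq:obs}
\ii k\,a\cdot\Flux(u_k)(C)=\int_Ch_k\,\big(a\cdot k(f_k-f)\big)\,\theta\longrightarrow1.
\end{equation}

If $u$ is degenerate, the left hand side of \eqref{eq:obs} is purely imaginary, so no such sequence $u_k$ exists. Thus $\Gs$ is not open at $u$, and the path $\pi_*(f^t)$ has no lift starting at $u$. Degenerate immersions exist, since $M$ immerses holomorphically in $\C$ \cite{GN}. This proves (b).

In general, $\ii\,a\cdot\Flux(u)(C)=\int_C(a\cdot f)\theta=0$. So \eqref{eq:obs} rules out that $\Flux(u_k)=\Flux(u)$ for all large $k$. If the $f_k$ are full, then the points $(\pi_*(f_k),\Flux(u))$ lie in the image of $(\Gs,\Flux)$ and converge to $(\Gs(u),\Flux(u))$. We have just seen that they cannot be lifted to a sequence converging to $u$. This proves (a).
\end{proof}

\section{On the Gauss maps of complete minimal surfaces}\label{sec:complete}

In this section $V=\C^n$, so $\Fs=\Os_\full(M,\bA)$. This space is Polish, that is, separable and completely metrizable, being open in the Polish space $\Os(M,\bA)$.

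\subsection{Proof of Theorem \ref{th:complete}}
The following form of the Kuratowski--Ulam theorem is known; see \cite[Theorem A.1]{MT}.

\begin{lemma}\label{le:KU}
Let $q:X\to Y$ be a continuous open map of Polish spaces and let $D\subset X$ be a dense $G_\delta$ set. Then $D\cap q^{-1}(y)$ is dense in $q^{-1}(y)$ for all $y$ outside a meagre set.
\end{lemma}

\begin{proof}
Write $D=\bigcap_iD_i$ with $D_i$ open, and let $\{U_k\}$ be a countable base of $X$. The set $q(U_k\cap D_i)$ is open and dense in $q(U_k)$, so $q(U_k)\setminus q(U_k\cap D_i)$ is nowhere dense. If $y$ lies in none of these sets, then every $D_i$ has dense intersection with the Polish space $q^{-1}(y)$. Baire's theorem concludes the proof.
\end{proof}

For a continuous function $\mu>0$ on $M$, let $\Fs_\mu$ be the set of $f\in\Fs$ for which the length element $\mu|f||\theta|$ is complete. Then $\Fs_\mu=\bigcap_{N\in\N}U_N$, where $U_N$ is the open set of those $f$ for which the distance from $p_0$ to the boundary of some $L_j$ exceeds $N$. So $\Fs_\mu$ is a $G_\delta$ set. Taking $\mu=1$, we see that completeness is a $G_\delta$ condition on full immersions.

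Fix $F\in H^1(M,\R^n)$ and let $X=\R^n\times P^{-1}(\ii F)$ be the Polish space of full immersions with flux $F$. By Theorem \ref{th:main}(a), the map $\Gs:X\to\Os_\full(M,\bQ)$ is open and surjective. By (F6), the complete immersions are dense in $X$. Lemma \ref{le:KU} shows that $\Rs_F$ is residual in $\Os_\full(M,\bQ)$, which is open and dense in $\Os(M,\bQ)$. This proves the first assertion of the theorem.

For the second we need the next lemma. Its proof uses the Jorge--Xavier labyrinth \cite{JX} and the L\'opez--Ros deformation \cite{LR} in the usual way.

\begin{lemma}\label{le:JX}
The set $\Fs_\mu$ is dense in $\Fs$.
\end{lemma}

\begin{proof}
By Baire's theorem it suffices to approximate a given $f\in\Fs$, uniformly on a given $L_j$, by maps in $U_N$. Since $f$ is full, the functions $f_1+\ii f_2$ and $f_3$ have discrete zero sets. Choose a smoothly bounded compact domain containing $L_j$ in its interior, and a collar of its boundary which avoids $L_j$ and these zeros. The collar consists of finitely many disjoint closed annuli.

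In each annulus take finitely many concentric circles and remove from them short arcs, alternately on opposite sides. With enough circles, every path which crosses the annulus and avoids the remaining arcs has $\mu|f_3\theta|$-length at least $N+1$. Thicken the remaining arcs to pairwise disjoint closed discs inside the annuli, and let $K$ be their union. There is $\delta>0$ such that any path from $p_0$ to one of these arcs has $\mu|(f_1+\ii f_2)\theta|$-length at least $\delta$ within $K$.

The set $L_j\cup K$ is Runge. So there is $g\in\Os(M)$ which is as small as we please on $L_j$ and satisfies $\delta|e^g|>2(N+1)$ on $K$. Define $f'\in\Os(M,\bA)$ by
\[
f_1'+\ii f_2'=e^g(f_1+\ii f_2),\qquad f_1'-\ii f_2'=e^{-g}(f_1-\ii f_2),\qquad f'_k=f_k\ \ (k\ge3).
\]
It is close to $f$ on $L_j$, hence full. Since $|f'|\ge|f_3|$ and $2|f'|\ge|e^g(f_1+\ii f_2)|$, every path from $p_0$ which crosses the collar has $\mu|f'||\theta|$-length at least $N+1$. Thus $f'\in U_N$.
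\end{proof}

Let $M$ have finite topological type. With the functions $g_i$ of Section \ref{sec:period}, set $\mu=\exp(-\sum_i|g_i|^2)$, a positive continuous function on $M$. For $c\in H$ we have $|\hat c|\le\|c\|^2+\sum_i|g_i|^2$, and so $|e^{\hat c}|\ge e^{-\|c\|^2}\mu$. Therefore
\begin{equation}\label{eq:robust}
|e^{\hat c}f||\theta|\text{ is complete for all }f\in\Fs_\mu\text{ and }c\in H.
\end{equation}
By Lemmas \ref{le:KU} and \ref{le:JX} and by (F5), the set $\Rs$ of full maps $G$ such that $\Fs_\mu\cap\pi_*^{-1}(G)$ is dense in $\pi_*^{-1}(G)$ is residual in $\Os(M,\bQ)$.

Let $G\in\Rs$, let $F$ be arbitrary, and let $u$ have Gauss map $G$ and flux $F$. Choose $f_k\in\Fs_\mu\cap\pi_*^{-1}(G)$ converging to $\Ds(u)$, and put $c_k=\rho_1(f_k,\ii F)$. By Lemma \ref{le:step} we have $c_k\to0$ and $P(e^{\hat c_k}f_k)=\ii F$. The immersions
\[
u_k(p)=u(p_0)+\Re\int_{p_0}^pe^{\hat c_k}f_k\theta
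\]
have Gauss map $G$ and flux $F$, and they converge to $u$. They are complete by \eqref{eq:robust}. Hence $\Rs\subset\Rs_F$ for every $F$, and Theorem \ref{th:complete} is proved.\qed

\subsection{A remark on homotopy types}
Forstneri\v c and L\'arusson \cite{FL} proved that $\Ds$ is a weak homotopy equivalence from the space of nonflat conformal minimal immersions to $\Os(M,\bA)$, and that so is the inclusion into the former space of the immersions with zero flux. They obtained genuine homotopy equivalences when $M$ has finite topological type. For full maps, Proposition \ref{pr:R} removes this restriction. The homotopy
\[
(f,t)\longmapsto e^{R(f,\,P(f)-t\Re P(f))}f,\qquad t\in[0,1],
\]
is a strong deformation retraction of $\Fs$ onto $\{\Re P=0\}$. Hence $\Ds:\CMI_\full(M,\R^n)\to\Os_\full(M,\bA)$ is a homotopy equivalence for every open Riemann surface $M$. Likewise, $(f,t)\mapsto e^{R(f,(1-t)P(f))}f$ induces a strong deformation retraction of $\CMI_\full(M,\R^n)$ onto the space of real parts of full holomorphic null curves. Both deformations keep the Gauss map fixed.

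\end{document}
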